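\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\scrN}{\mathcal N}
\newcommand{\Nf}{\scrN^f_X}
\newcommand{\Nho}{\scrN^h_\Omega}
\newcommand{\Haus}{\mathcal H}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\cfa}{\mathfrak c^\forall}
\newcommand{\vfa}{\mathfrak v^\forall}
\newcommand{\Loc}{\mathbf{Lc}}
\newcommand{\bL}{\mathbf L}
\newcommand{\leT}{\preceq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\append}{\mathbin{{}^\frown}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\KG}{KG}

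\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=*}

\title{A dichotomy for Hausdorff null ideals and the Tukey type of the Davies--Rogers ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a $\sigma$-compact metric space and $f$ a continuous gauge with $\Haus^f(X)>0$.
We prove that the null ideal $\Nf$ is Tukey equivalent to the Lebesgue null ideal if $X$ carries an $f$-Frostman measure, and is Tukey reducible to a localization system with finite alphabets if it does not.
Goto found a reduction of the second kind for the measure of Davies and Rogers.
We sharpen his bound for every choice of the graphs in their construction, and show that the new bound is the exact Tukey type for evenly spread spherical graphs and for suitable Kneser graphs.
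Whenever the graphs have nearly minimal size, the additivity equals $\vfa_{2^n,n}$.
\end{abstract}

\section{Introduction}

For a continuous doubling gauge, every proper Hausdorff null ideal on an analytic metric space has the same additivity and cofinality as the Lebesgue null ideal $\scrN$.
As noted in \cite{goto}, this follows from work of Howroyd \cite{howroyd} and Fremlin \cite[534B]{fremlin}.
Goto \cite[Theorem~1]{goto} showed that the null ideal $\Nho$ of the Davies--Rogers measure \cite{dr} behaves differently.
He reduced it to a localization system with finite alphabets and width $2^n$, and deduced the consistency of $\frakd<\add(\Nho)$ and of $\cof(\Nho)<\frakb$.
This raises two questions: which Hausdorff measures behave in this way, and what is the exact type of $\Nho$?
We answer the first for all continuous gauges on $\sigma$-compact spaces, and the second for a natural class of graphs in the Davies--Rogers construction.

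A \emph{gauge} is a nondecreasing right-continuous $f:[0,\infty)\to[0,\infty)$ vanishing at $0$.
We write $\Haus^f$ for its Hausdorff measure and $\Nf$ for the ideal of $\Haus^f$-null subsets of $X$.
An \emph{$f$-Frostman measure} on $X$ is a nonzero finite Borel measure $\mu$ with $\mu(E)\le f(\diam E)$ for all Borel sets $E$.

For relational systems, $(A,B,R)\leT(A',B',R')$ means that there are $\Phi:A\to A'$ and $\Psi:B'\to B$ such that $\Phi(x)\mathrel{R'}y$ implies $x\mathrel R\Psi(y)$.
If $\mathbf R\leT\mathbf R'$, the unbounding and dominating numbers satisfy $\frakb(\mathbf R')\le\frakb(\mathbf R)$ and $\frakd(\mathbf R)\le\frakd(\mathbf R')$.
We identify an ideal $\mathcal J$ with $(\mathcal J,\mathcal J,\subseteq)$, whose two numbers are $\add(\mathcal J)$ and $\cof(\mathcal J)$.
In a product of systems, the relation must hold in every factor.
The localization system with alphabets $b(n)$ and widths $g(n)$ is
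\[
  \Loc(b,g)=\Bigl(\prod_n b(n),\ \prod_n[b(n)]^{\le g(n)},\ \in^*\Bigr),
\]
where $x\in^*\varphi$ says that $x(n)\in\varphi(n)$ for all large $n$.
Its two numbers are $\vfa_{b,g}$ and $\cfa_{b,g}$.
We often name a sequence by its $n$th term, as in $\Loc(2^n,n)$.

\begin{thm}\label{thm:main}
Let $X$ be a $\sigma$-compact metric space and $f$ a continuous gauge with $\Haus^f(X)>0$.
\begin{enumerate}
\item If $X$ carries an $f$-Frostman measure, then $\Nf\eqT\scrN$.
\item Otherwise, for every $g\in\omega^\omega$ tending to infinity there is $D\in\omega^\omega$ with $\Nf\leT\Loc(D,g)$.
\end{enumerate}
\end{thm}

Part (2) extends Goto's covering lemma \cite[Lemma~5]{goto} to arbitrary compact spaces.
The difficulty in (1) is that no set of finite positive Hausdorff measure is given.
We use Brouwer's fixed point theorem to construct a compact set of finite positive \emph{weighted} measure, without a doubling condition, and show that this is enough.
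Theorem~\ref{thm:main} has the following consequence.

\begin{cor}\label{cor:models}
If $\mathsf{ZFC}$ is consistent, then it is consistent with each of the following statements, in which $(X,f)$ ranges over all pairs as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item $\add(\Nf)=\add(\scrN)$ if $X$ carries an $f$-Frostman measure, and $\add(\Nf)>\frakd$ otherwise.
\item $\cof(\Nf)=\cof(\scrN)$ if $X$ carries an $f$-Frostman measure, and $\cof(\Nf)<\frakb$ otherwise.
\end{enumerate}
\end{cor}

The Davies--Rogers space is built from finite graphs $G(m)$, $m\ge1$, with chromatic number greater than $m$; it is a product of some of them, of sizes $N_0<N_1<\cdots$ (see Section~\ref{sec:standard}).
Put
\[
  T(0)=1,\qquad T(n+1)=2^{T(n)},\qquad
  \bL_k=\Loc(N_{n+k},T(n)),\qquad \bL=\prod_{k\ge1}\bL_k .
\]

\begin{thm}\label{thm:dr}
\begin{enumerate}
\item For every choice of the graphs, $\Nho\leT\bL$.
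\item Suppose that, for some $\gamma\ge1$ and all $1\le r\le m$,
\begin{equation}\label{eq:residual}
  \text{any $r$ independent sets leave at least $2^{-\gamma r^\gamma}|G(m)|$ vertices of $G(m)$ uncovered.}
\end{equation}
Then $\Nho\eqT\bL$. Consequently $\add(\Nho)=\vfa_{N_{n+1},T(n)}$ and $\cof(\Nho)=\frakd(\bL)$.
\item Suppose instead that $\ln|G(m)|\le m(\ln m)^\gamma$ for some $\gamma\ge1$ and all large $m$. Then
\[
  \add(\Nho)=\vfa_{2^n,n},\qquad
  \cfa_{2^n,n}\le\cof(\Nho)\le\cof\bigl([\cfa_{2^n,n}]^{\le\omega},\subseteq\bigr).
\]
In particular, $\cof(\Nho)=\cfa_{2^n,n}$ whenever $\cfa_{2^n,n}<\aleph_\omega$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:residual} holds for the spherical graphs of Davies and Rogers when their vertices are evenly spread, and for Kneser graphs of arbitrarily large size (Proposition~\ref{prop:examples}).
Since $|G(m)|\ge(4/3)^m$ always, the hypothesis of (3) says that the graphs are nearly as small as possible.
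Goto's reduction factors through (1), and under the hypothesis of (3) both of his cardinal inequalities are consistently strict (Proposition~\ref{prop:strict}).
Theorem~\ref{thm:dr} also shows that the bounds given by Theorem~\ref{thm:main}(2) are optimal.

\begin{cor}\label{cor:optimal}
Let $(X,f)$ range over the pairs in Theorem~\ref{thm:main} without a Frostman measure. Then
\[
  \min_{X,f}\add(\Nf)=\min_{b\in\omega^\omega}\vfa_{b,n},\qquad
  \sup_{X,f}\cof(\Nf)=\sup_{b\in\omega^\omega}\cfa_{b,n}.
\]
\end{cor}

By a theorem of Pawlikowski \cite{pawlikowski}, the first of these cardinals is the least size of a set of reals that is not null-additive.
In Section~\ref{sec:sharp} we show that neither the continuity of $f$ in Theorem~\ref{thm:main} nor condition \eqref{eq:residual} in Theorem~\ref{thm:dr}(2) can be omitted.

\section{Basic covers}\label{sec:basic}

In the lemmas and propositions of Sections~\ref{sec:basic}--\ref{sec:reverse}, $X$ is a nonempty compact metric space and $f$ is a continuous gauge that is positive on $(0,\infty)$.
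All measures are finite Borel measures.

\begin{lem}\label{lem:basic}
For each $k<\omega$ there is a finite family $\mathcal C_k$ of open sets $U$ with $f(\diam U)\le2^{1-k}$ such that every $E\subseteq X$ with $f(\diam E)\le2^{-k}$ lies in a member of $\mathcal C_k$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $f(r+2\delta)\le f(r)+2^{-k}$ for $0\le r\le\diam X$, and a finite open cover of $X$ by sets of diameter at most $\delta$.
For each $E$ as above, put into $\mathcal C_k$ the union of the members of this cover that meet $E$.
\end{proof}

A member $U$ of $\mathcal C_k$, labelled by $k$, is a \emph{basic set of rank $k$}, and $\cost(U)=2^{-k}$.
The cost of a family is the sum of the costs of its members.
The diameters of basic sets tend to $0$ as the rank grows.
Hence a set is null exactly when it has basic covers of arbitrarily small cost.
Taking the union of covers of cost at most $2^{-j-1}$, $j<\omega$, we obtain the following.

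\begin{lem}\label{lem:coding}
For each $A\in\Nf$ there is a family $\mathcal U_A$ of basic sets, of cost at most $1$, such that every point of $A$ lies in members of $\mathcal U_A$ of arbitrarily high rank.\qed
\end{lem}

A \emph{$k$-sum} is a finite formal sum $F=\sum_Ut_U1_U$, with $t_U\ge0$, over basic sets of rank at least $k$.
Its cost is $\sum_Ut_U\cost(U)$.
For compact $Y\subseteq X$ and a measure $\nu$, put
\begin{align*}
  \lambda_k(Y)&=\inf\{\cost(F):F\text{ is a $k$-sum and }F\ge1\text{ on }Y\},\\
  \|\nu\|_k&=\sup\{\nu(U)/\cost(U):U\text{ is basic of rank at least }k\}.
\end{align*}
Thus $\lambda_k(Y)$ is finite and nondecreasing in $k$.
The next lemma is Howroyd's form of Frostman's lemma \cite{howroyd}, adapted to basic sets.

\begin{lem}\label{lem:duality}
For compact $Y$, $\lambda_k(Y)$ is the largest mass of a measure $\nu$ on $Y$ with $\|\nu\|_k\le1$.
Moreover, $X$ carries an $f$-Frostman measure if and only if $\lambda_0(X)>0$.
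\end{lem}

\begin{proof}
Integrating $k$-sums shows that every such $\nu$ has mass at most $\lambda_k(Y)$.
For $l\ge k$, finite linear programming duality gives a measure on $Y$, of mass at least $\lambda_k(Y)$, that satisfies $\nu(U)\le\cost(U)$ for all ranks in $[k,l]$.
The masses are bounded because $\mathcal C_k$ covers $X$.
Since basic sets are open, a weak$^*$ cluster point as $l\to\infty$ satisfies all the constraints.
Finally, by Lemma~\ref{lem:basic}, a Frostman measure has $\|\nu\|_0\le2$, and a nonzero measure with $\|\nu\|_0\le1/2$ and $\nu(X)\le1$ is a Frostman measure.
\end{proof}

\section{The Tukey reduction}

We use the following standard facts; see \cite{gs,cm}.
\begin{enumerate}[label=(L\arabic*)]
\item Shrinking the alphabets, increasing the widths, or passing to an infinite set of coordinates lowers $\Loc(b,g)$ in the Tukey order.
Finitely many coordinates do not matter, so $b$ and $g$ may be shifted simultaneously.
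\item If $g$ is strictly increasing and $b'(n)\ge\prod_{i<g(n+1)}b(i)$ for large $n$, then $\Loc(b,n)\leT\Loc(b',g)$.
(Cut a sequence into the blocks $[g(n),g(n+1))$.)
\item $\prod_i\Loc(b_i,g)\leT\Loc\bigl(\prod_{i\le n}b_i(n),g\bigr)$.
\item $\vfa_{a,c}\ge\min\{\vfa_{a,b},\vfa_{b,c}\}$ and $\cfa_{a,c}\le\cfa_{a,b}\cdot\cfa_{b,c}$.
(Localize once, and then localize the position inside the slalom.)
\item $\Loc(\omega,g)\eqT\scrN$ whenever $g\to\infty$ (Bartoszy\'nski \cite{bartoszynski}).
\end{enumerate}

\begin{lem}\label{lem:compression}
Suppose that $\lambda_0(X)=0$ and $0<\eps\le1$.
There is $k$ such that, for every finite family $\mathcal F$ of basic sets of rank at least $k$ with $\cost(\mathcal F)\le1/\eps$, the set $\bigcup\mathcal F$ has a basic cover of cost at most $\eps$.
\end{lem}

\begin{proof}
Choose $R$ with $e^{-R}\le\eps^2/2$, and a $0$-sum $F=\sum t_U1_U$ of cost at most $\eps/2$ with $F\ge R$ on $X$.
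The sets $\bigcap\{U:t_U>0,\ x\in U\}$, $x\in X$, form an open cover.
By Lebesgue's number lemma there is $k$ such that
\[
  \sum_{U\supseteq V}t_U\ge R\qquad\text{for every basic set $V$ of rank at least $k$.}
\]
Given $\mathcal F$, select each $U$ independently with probability $1-e^{-t_U}$, and add the members of $\mathcal F$ that lie in no selected set.
This covers $\bigcup\mathcal F$ at expected cost at most $\cost(F)+e^{-R}/\eps\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $X$ is separable and $\Haus^f(X)>0$, the gauge is positive on $(0,\infty)$.
We may assume $g\ge1$.
First let $X$ be compact, so that $\lambda_0(X)=0$.
Choose $k_0<k_1<\cdots$ such that $k_n$ satisfies Lemma~\ref{lem:compression} for $\eps=2^{-n}/g(n)$.
Let $D(n)$ be the finite set of all families of basic sets with ranks in $[k_n,k_{n+1})$ and cost at most $1$.
Let $\Phi(A)(n)$ be the part of $\mathcal U_A$ with these ranks, and put
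\begin{equation}\label{eq:psi}
  \Psi(\varphi)=\limsup_n\bigcup_{\mathcal F\in\varphi(n)}\bigcup\mathcal F .
\end{equation}
The $n$th set on the right is the union of a family of cost at most $g(n)$, so it has a basic cover of cost at most $2^{-n}$.
Hence $\Psi(\varphi)$ is null, and $\Phi(A)\in^*\varphi$ implies $A\subseteq\Psi(\varphi)$.

In general, write $X=\bigcup_iX_i$ with $X_i$ compact and nonempty.
Then $\Nf\leT\prod_i\scrN^f_{X_i}$, and (L3) applies.
\end{proof}

\section{Finite weighted measure}

Say that a compact set $Y$ has \emph{finite positive weighted measure} if $\lambda_0(Y)>0$ and $\sup_k\lambda_k(Y)<\infty$.
We show that such a set exists whenever $\lambda_0(X)>0$.

\begin{lem}\label{lem:slack}
Suppose that no compact subset of $X$ has finite positive weighted measure.
Let $\mu\ne0$, $\|\mu\|_0\le1$, and $0<\eta<1$.
Then there are $\nu\le\mu$ and $k$ with $\nu(X)\ge(1-\eta)\mu(X)$ and $\|\nu\|_k\le\eta$.
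\end{lem}

\begin{proof}
Assume not, and fix $k$.
The set $\{u\in L^2(\mu):0\le u\le1\}$ is weakly compact.
So finitely many of the constraints $\int_Uu\,d\mu\le\eta\cost(U)$, with $U$ of rank at least $k$, already force $\int u\,d\mu<(1-\eta)\mu(X)$ on this set.
Linear programming duality, on the atoms of the finite algebra generated by these $U$, gives a $k$-sum $F_k$ with
\[
  \eta\cost(F_k)+\int(1-F_k)^+\,d\mu<(1-\eta)\mu(X).
\]
Thus $\cost(F_k)\le\mu(X)/\eta$, and $u_k=\min\{F_k,1\}$ satisfies $\int u_k\,d\mu\ge\eta\mu(X)$.

Let $u$ be a weak cluster point of the $u_k$, so that $\int u\,d\mu>0$.
By Mazur's lemma, there are convex combinations $v_j$ of $\{u_k:k\ge j\}$ that converge to $u$ almost everywhere.
Egorov's theorem gives $\beta>0$ and a compact $Y$ with $\mu(Y)>0$ such that $v_j\ge\beta$ on $Y$ for all large $j$.
The same convex combinations of the $F_k$ show that $\lambda_j(Y)\le\mu(X)/(\eta\beta)$ for these $j$.
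Since $\lambda_0(Y)\ge\mu(Y)>0$, this contradicts the hypothesis.
\end{proof}

The next lemma is the main step.
It shrinks a set until $\lambda_k$ is under control, while keeping almost all of the mass of a given measure.

\begin{lem}\label{lem:thinning}
Let $\nu$ be a nonzero measure on a compact set $Y$, with $\|\nu\|_0\le1$ and $\|\nu\|_k\le\eta<1$.
There is a compact $Y'\subseteq Y$ such that
\[
  \lambda_0(Y')\ge(1-\eta)^2\nu(Y),\qquad \lambda_k(Y')\le2\nu(Y).
\]
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_d$ be the atoms of positive $\nu$-measure in the algebra on $Y$ generated by the basic sets of rank less than $k$.
Choose $l\ge k$ with $\tau:=2^{-l}\le\nu(Y)/d$, and put $q=|\mathcal C_l|$.
By inner regularity, there are pairwise disjoint, possibly empty, compact sets $Z_{ij}\subseteq Q_i$, $0\le j<q$, each contained in a member of $\mathcal C_l$, such that
\[
  b_i:=\sum_{j<q}\nu(Z_{ij})\ge(1-\eta)\nu(Q_i)>0.
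\]
For $t\in[0,q]^d$, let $\mathcal M(t)$ consist of the measures $\sigma$ on $\bigcup_{i,j}Z_{ij}$ such that
\begin{equation}\label{eq:caps}
  \|\sigma\|_k\le1,\qquad \sigma(Z_{ij})\le\tau\,(t_i-j)^+\quad\text{for all }i,j.
\end{equation}
The first condition already implies $\sigma(Z_{ij})\le\tau$.
The set
\[
  R(t)=\{(\sigma(Q_1),\dots,\sigma(Q_d)):\sigma\in\mathcal M(t)\}
\]
is nonempty, convex and compact, because each $Z_{ij}$ is clopen in their union.
It depends continuously on $t$ in the Hausdorff metric.
Indeed, scaling $\sigma\in\mathcal M(t)$ down on each $Z_{ij}$ as needed produces a member of $\mathcal M(t')$, and changes $\sigma(Q_i)$ by at most $q\tau|t_i-t_i'|$.

Let $x(t)$ be the point of $R(t)$ nearest to $(2b_1,\dots,2b_d)$ for the norm $(\sum_iy_i^2/b_i)^{1/2}$.
By uniqueness of the nearest point, $x(t)$ is continuous in $t$.
Brouwer's theorem gives a fixed point $t$ of the map
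\[
  t\longmapsto\bigl(\min\{q,(t_i+b_i-x_i(t))^+\}\bigr)_{i\le d}.
\]
Write $x=x(t)$.
If $t_i=0$, then $x_i=0<b_i$ and $t$ would not be fixed.
So every $t_i$ is positive, and it follows that
\begin{equation}\label{eq:fixed}
  x_i\le b_i,\qquad x_i<b_i\ \Longrightarrow\ t_i=q.
\end{equation}
For $y\in R(t)$, \eqref{eq:fixed} and the variational inequality for the nearest point give
\begin{equation}\label{eq:variational}
  \sum_iy_i\le\sum_i\Bigl(2-\frac{x_i}{b_i}\Bigr)y_i
  \le\sum_i\Bigl(2-\frac{x_i}{b_i}\Bigr)x_i\le\sum_ib_i .
\end{equation}

Put $Y'=\bigcup\{Z_{ij}:j<t_i\}$.
A measure $\sigma$ on $Y'$ with $\|\sigma\|_k\le1$ belongs to $\mathcal M(t)$ once we delete its mass on the sets $Z_{ij}$ with $0<t_i-j<1$.
There are at most $d$ of these.
Hence Lemma~\ref{lem:duality} and \eqref{eq:variational} give $\lambda_k(Y')\le\sum_ib_i+d\tau\le2\nu(Y)$.

Let $I=\{i:x_i<b_i\}$.
By \eqref{eq:fixed}, the restriction of $\nu/\eta$ to $\bigcup_{i\in I}\bigcup_jZ_{ij}$ lies in $\mathcal M(t)$.
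Thus \eqref{eq:variational} gives $\sum_{i\in I}b_i\le\eta\sum_ib_i$.
Take $\sigma\in\mathcal M(t)$ with $\sigma(Q_i)=x_i$ for all $i$.
By \eqref{eq:caps} it is a measure on $Y'$, and its mass is at least $(1-\eta)\sum_ib_i\ge(1-\eta)^2\nu(Y)$.
For $U$ of rank less than $k$,
\[
  \sigma(U)=\sum_{Q_i\subseteq U}x_i\le\nu(U)\le\cost(U).
\]
So $\|\sigma\|_0\le1$, which proves the bound on $\lambda_0(Y')$.
\end{proof}

\begin{prop}\label{prop:finite}
If $\lambda_0(X)>0$, then some compact $Y\subseteq X$ has finite positive weighted measure.
\end{prop}

\begin{proof}
Suppose not.
Put $Y_0=X$ and $\eta_j=2^{-j-1}$.
Given a compact $Y_j$ with $\lambda_0(Y_j)>0$, take $\mu$ on $Y_j$ with mass $\lambda_0(Y_j)$ and $\|\mu\|_0\le1$.
Lemma~\ref{lem:slack}, with $\eta=\eta_j$, gives $\nu$ and $k$, and we may increase $k$ so that $k\ge j$.
Lemma~\ref{lem:thinning} then gives a compact $Y_{j+1}\subseteq Y_j$ with
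\[
  \lambda_0(Y_{j+1})\ge(1-\eta_j)^3\lambda_0(Y_j),\qquad
  \lambda_j(Y_{j+1})\le2\lambda_0(X).
\]
Let $Y=\bigcap_jY_j$.
Then $\sup_j\lambda_j(Y)\le2\lambda_0(X)$.
For a $0$-sum $F$ the set $\{F\ge1\}$ is open, so if it contains $Y$, it contains some $Y_j$.
Hence $\lambda_0(Y)\ge\inf_j\lambda_0(Y_j)>0$, a contradiction.
\end{proof}

\section{The reverse reduction}\label{sec:reverse}

Our reductions of localization systems to null ideals rest on the category argument from the usual proof of (L5); see \cite[Section~2.3]{bj}.

\begin{lem}\label{lem:category}
Let $C_{n,j}\subseteq X$, $j\in b(n)$, be open sets such that $A_x=\limsup_nC_{n,x(n)}$ is null for every $x\in\prod_nb(n)$.
Suppose that every null set is disjoint from a nonempty closed set $Z$ such that, for each nonempty relatively open $O\subseteq Z$,
\[
  |\{j\in b(n):C_{n,j}\cap O=\varnothing\}|\le w(n)\qquad\text{for all large }n.
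\]
Then $\Loc(b,nw(n))\leT\Nf$.
\end{lem}

\begin{proof}
Put $\Phi(x)=A_x$.
Given a null set $B$, take $Z$ as above and a base $\{O_i:i<\omega\}$ of nonempty open subsets of $Z$.
Put $\varphi_i(n)=\{j:C_{n,j}\cap O_i=\varnothing\}$ and
\[
  \Psi(B)(n)=\bigcup\{\varphi_i(n):i<n,\ |\varphi_i(n)|\le w(n)\}.
\]
If $A_x\subseteq B$, then by Baire's theorem some $\bigcup_{n\ge m}C_{n,x(n)}$ is not dense in $Z$.
It misses some $O_i$, so $x\in^*\varphi_i$ and hence $x\in^*\Psi(B)$.
\end{proof}

\begin{lem}\label{lem:independent}
Let $Y$ be compact with $\sup_k\lambda_k(Y)<\Lambda$, let $\mu$ be a measure on $Y$ with $\|\mu\|_0\le1$, and let $p>0$.
There are sets $C_j$, $j<\omega$, each the union of a finite family of basic sets of cost at most $2\Lambda p$, such that
\[
  \mu\Bigl(Y\setminus\bigcup_{j\in J}C_j\Bigr)\le e^{-p|J|/2}\mu(Y)\qquad(J\subseteq\omega\text{ finite}).
\]
\end{lem}

\begin{proof}
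Suppose that $C_i$ is defined for $i<j$.
Take a large $k$ and a $k$-sum $F=\sum t_U1_U$ of cost less than $\Lambda$ with $F\ge1$ on $Y$.
Select each $U$ independently with probability $1-e^{-pt_U}$, and let $C$ be the union of the selected sets.
With probability at least $1/2$ their cost is at most $2\Lambda p$.

For Borel $E\subseteq Y$, the expectation of $\mu(E\setminus C)$ is at most $e^{-p}\mu(E)$.
Changing the decision about one $U$ changes this quantity by at most $\cost(U)\le2^{-k}$.
By the Efron--Stein inequality, its variance is at most
\[
  \sum_Upt_U\cost(U)^2\le p\Lambda2^{-k}.
\]
If $k$ is large, Chebyshev's inequality shows that, with probability greater than $1/2$, we have $\mu(E\setminus C)\le e^{-p/2}\mu(E)$ for each of the finitely many sets $E=Y\setminus\bigcup_{i\in J}C_i$, $J\subseteq j$.
Let $C_j$ be an outcome with both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
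The reduction $\Nf\leT\scrN$ follows \cite[534B]{fremlin} and \cite[Section~3]{gotonotes}.
For compact $X$, take as $n$th alphabet the countable set of finite families of basic sets of cost at most $4^{-n}$.
Cut $\mathcal U_A$ by rank into consecutive blocks $\Phi(A)(n)$ from these alphabets, and define $\Psi$ by \eqref{eq:psi}.
This gives $\Nf\leT\Loc(\omega,2^n)$.
By (L3) the same holds for $\sigma$-compact $X$, and (L5) applies.

For the converse, pass to a compact subspace on which the Frostman measure is nonzero; its null ideal is Tukey below $\Nf$.
Take $Y$ from Proposition~\ref{prop:finite} and a nonzero $\mu$ on $Y$ with $\|\mu\|_0\le1$.
Lemma~\ref{lem:independent} with $p=2^{-n}$ gives open sets $C_{n,j}$, $j<\omega$, and every $A_x$ is null.
A set $B\in\Nf$ is $\mu$-null, so there is a compact $Z\subseteq Y\setminus B$ with $\mu(Z)>0$.
Replace $Z$ by the support of the restriction of $\mu$ to $Z$.
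A nonempty relatively open $O\subseteq Z$ then has $\mu(O)>0$.
It is disjoint from at most $2^{n+1}\ln(\mu(Y)/\mu(O))$ of the sets $C_{n,j}$, and this is at most $4^n$ for large $n$.
By Lemma~\ref{lem:category} and (L5), $\scrN\eqT\Loc(\omega,n4^n)\leT\Nf$.
\end{proof}

\section{Standard covers and towers}\label{sec:standard}

We use the notation of \cite{goto}.
The graph $G(m)$ has chromatic number greater than $m$, and satisfies
\begin{equation}\label{eq:weighted}
  \text{for all nonnegative vertex weights, some independent set has at least $1/4$ of the weight.}
\end{equation}
The space and its parameters are
\[
  M_0=1,\quad G_n=G(M_n),\quad N_n=|G_n|,\quad M_{n+1}=2N_n,\quad
  P_n=\prod_{i<n}N_i,\quad \Omega=\prod_nG_n .
\]
Two points that first differ at $n$ have distance $2^{1-n}$ if their $n$th coordinates are adjacent, and $2^{-n}$ if not.
The gauge $h$ is continuous and piecewise linear, with
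\[
  a_n:=h(2^{-n})=\frac1{M_0\cdots M_n}=\frac{2^{-n}}{P_n}.
\]
A \emph{standard set of rank $n$} is a set $S(s,H)=\{x:x\supseteq s,\ x(n)\in H\}$, where $s\in\prod_{i<n}G_i$ and $H\subseteq G_n$ is nonempty and independent.
From now on, costs refer to standard sets, and a standard set of rank $n$ costs $a_n$.
A set is null exactly when it has standard covers of arbitrarily small cost; see \cite{dr} and \cite[Section~2]{goto}.
By \eqref{eq:weighted}, any finite Borel measure gives at least a quarter of its mass to a family of rank $n$ and cost at most $2^{-n}$.
So $\Omega$ carries no $h$-Frostman measure.

Applying \eqref{eq:weighted} $r$ times, we see that
\begin{equation}\label{eq:greedy}
  \text{some $r$ independent sets leave at most a fraction $(3/4)^r$ of any given weight uncovered.}
\end{equation}
In particular, a set of vertices that cannot be covered by $r$ independent sets has size at least $(4/3)^r$.
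Thus $N_n\ge(4/3)^{M_n}$, that is, $N_{n+1}\ge(16/9)^{N_n}$.
Together with $N_n>M_n$, this gives
\begin{equation}\label{eq:growth}
  N_n\ge2T(n),\qquad P_{n+1}\le N_n^{n+1}=o(N_{n+1}).
\end{equation}

Goto's covering lemma moves most of a family down by one rank.
We iterate this move.

\begin{lem}\label{lem:tower}
For $n\ge k$, let $\mathcal F_n$ be a family of at most $T(n-k)P_n$ standard sets of rank $n$.
Then $\bigcup_{n\ge k}\bigcup\mathcal F_n$ has a standard cover of cost at most $2^{3-k}$.
\end{lem}

\begin{proof}
Fix $l\ge k$.
For $n=l,l-1,\dots,k$ we define families $\mathcal Q_n,\mathcal R_n$ of rank $n$ with
\[
  |\mathcal Q_n|\le3T(n-k)P_n,\qquad |\mathcal R_n|\le4P_n,
\]
starting from $\mathcal Q_l=\varnothing$.
Let $n>k$.
For each $t$ of length $n-1$, weight $v\in G_{n-1}$ by the number of members of $\mathcal F_n\cup\mathcal Q_n$ of the form $S(t\append v,H)$, and apply \eqref{eq:greedy} with $r=3T(n-k-1)$.
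Let $\mathcal Q_{n-1}$ consist of the resulting sets $S(t,I)$.
Let $\mathcal R_n$ consist of the members of $\mathcal F_n\cup\mathcal Q_n$ that lie in no member of $\mathcal Q_{n-1}$.
Since $(3/4)^r\le1/T(n-k)$, the required bounds hold.
Finally, put $\mathcal R_k=\mathcal F_k\cup\mathcal Q_k$.

For $k\le n\le l$, each member of $\mathcal F_n$ lies in a member of $\mathcal R_k\cup\dots\cup\mathcal R_n$.
There are finitely many possibilities for each $\mathcal R_n$, so each of them is eventually constant along some sequence $l\to\infty$.
The limit families form a cover of cost at most $\sum_{n\ge k}4P_na_n=2^{3-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}(1)]
Let $E_n$ be the set of unions of families of rank $n$ and cost at most $1$.
These unions depend on the first $n+1$ coordinates, so $|E_n|\le2^{P_{n+1}}\le N_{n+2}$ for large $n$.
As in Lemma~\ref{lem:coding}, each null set $A$ is contained in $\limsup_nx_A(n)$ for some $x_A\in\prod_nE_n$.

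For each $k$, let $\varphi_k$ be a slalom on the alphabets $E_n$, $n>k$, of width $T(n-k-1)$.
For large $n$, the set $\bigcup\varphi_k(n)$ is a union of at most $2^nT(n-k-1)P_n\le T(n-k)P_n$ standard sets of rank $n$.
By Lemma~\ref{lem:tower}, the set $\bigcap_k\limsup_n\bigcup\varphi_k(n)$ is null.
It contains $A$ if $x_A\in^*\varphi_k$ for all $k$.
Therefore
\[
  \Nho\leT\prod_{k<\omega}\Loc(E_n,T(n-k-1))\leT\prod_{k<\omega}\bL_{k+3}\leT\bL.\qedhere
\]
\end{proof}

The alphabets $D_n$ of \cite[Theorem~1]{goto} have at least $N_n$ elements, and $\bL_k\leT\Loc(N_{n-1},2^n)$ by (L1).
So (L3) and \eqref{eq:growth} give $\bL\leT\Loc(D,2^n)$, which recovers that theorem.

\begin{lem}\label{lem:product}
Let $\kappa=\frakd(\bL_1)$.
Then $\frakb(\bL)=\frakb(\bL_1)$ and $\kappa\le\frakd(\bL)\le\cof([\kappa]^{\le\omega},\subseteq)$.
\end{lem}

\begin{proof}
The cardinal $\kappa$ is infinite, since $N_{n+1}/T(n)\to\infty$.
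We have $\Loc(N_{n+k+1},T(n+1))\eqT\bL_k$ and $\Loc(T(n+1),T(n))\leT\bL_1\leT\bL_k$.
By (L4) and induction, all $\bL_k$ have the same two cardinals.
This gives $\frakb(\bL)=\min_k\frakb(\bL_k)=\frakb(\bL_1)$.
Since $\frakd(\bL_{k+1})=\kappa$, there are slaloms $\varphi_{k,\alpha}$, $\alpha<\kappa$, of width $T(n-1)$ that together localize $\prod_nN_{n+k}$.
For countable $a\subseteq\kappa$, one slalom of width $T(n)$ eventually contains every $\varphi_{k,\alpha}$ with $\alpha\in a$.
Choosing such a slalom for each $k$, and letting $a$ run through a cofinal family, we obtain a dominating family for $\bL$.
\end{proof}

\section{The exact type}

Parts (2) and (3) of Theorem~\ref{thm:dr} come from one lower bound.

\begin{lem}\label{lem:lower}
For $n\ge n_0$, let $\varnothing\ne K_n\subseteq G_n$, let $\theta_n\ge1$ and $W_n\ge2$ be real, and put $d_{n+1}=M_{n+1}/|K_n|\ge2$.
Suppose that
\begin{enumerate}[label=(\alph*)]
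\item any $\lfloor\theta_n\rfloor$ independent sets leave at least $|K_n|/W_n$ vertices of $K_n$ uncovered;
\item $\theta_{n+1}=2\theta_nW_nd_{n+1}$.
\end{enumerate}
Then $\Loc(b,g)\leT\Nho$, where for $n>n_0$
\[
  b(n)=\Bigl\lfloor\exp\frac{M_n}{32W_{n-1}}\Bigr\rfloor,\qquad
  g(n)=n^2\Bigl\lceil\frac{\ln(W_{n-1}W_n)}{d_n}\Bigr\rceil .
\]
\end{lem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:category} with $w(n)=g(n)/n$.
Fix a large $n$ and put $q=\lceil32\ln(4W_n)\rceil$.
By \eqref{eq:weighted} and the minimax theorem, there is a random independent subset of $G_n$ that contains each vertex with probability at least $1/4$.
Among $q$ independent samples, a given vertex lies in fewer than $q/8$ with probability at most $e^{-q/32}$, by Hoeffding's inequality.
So we can fix independent sets $I_i$, $i<q$, such that all but at most $|K_n|/(4W_n)$ vertices of $K_n$ lie in at least $q/8$ of them.
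Call these vertices \emph{good}.

Put $\ell=\lceil|K_{n-1}|/(2W_{n-1})\rceil$, so that $b(n)\le e^{d_n\ell/16}$.
A \emph{test} consists of a set $V\subseteq K_{n-1}$ of size $\ell$ and sets $J_v\subseteq q$, $v\in V$, of size at least $q/8$.
There are at most $(6W_{n-1}2^q)^\ell$ tests.
For $j<b(n)$ and $v\in K_{n-1}$, form $A_{j,v}\subseteq q$ by drawing $\lceil d_n\rceil$ uniformly random elements, all draws being independent.
Say that $j$ \emph{misses} a test if $A_{j,v}\cap J_v=\varnothing$ for all $v\in V$.
This has probability at most $e^{-d_n\ell/8}$.
The probability that some test is missed by $w(n)$ different indices is therefore at most
\[
  (6W_{n-1}2^q)^\ell\,\bigl(b(n)e^{-d_n\ell/8}\bigr)^{w(n)}
  \le\bigl(6W_{n-1}2^q\,(W_{n-1}W_n)^{-n/16}\bigr)^\ell<1 .
\]
Fix an outcome for which this does not happen, and put
\[
  C_{n,j}=\Bigl\{x\in\Omega:x(n-1)\in K_{n-1},\ x(n)\in\bigcup\{I_i:i\in A_{j,x(n-1)}\}\Bigr\}.
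\]
This is a union of standard sets of total cost at most
$P_{n-1}|K_{n-1}|\lceil d_n\rceil a_n\le2P_{n-1}M_na_n=2^{2-n}$.
Hence all the sets $A_x$ of Lemma~\ref{lem:category} are null.

Now let $B$ be null, and cover it by standard sets of rank at least $n_0$ and total cost at most $a_{n_0}$.
For a finite sequence $s$, let $c(s)$ be the total cost of the members $S(s',H)$ of the cover with $s'\supseteq s$.
We grow a tree from an arbitrary sequence of length $n_0$, keeping $c(s)\le\theta_na_n$ at every node $s$ of length $n$.
At such a node, retain $v\in K_n$ if $c(s\append v)\le\theta_{n+1}a_{n+1}$ and $v$ lies in no $H$ for which $S(s,H)$ belongs to the cover.
There are at most $\theta_n$ such sets $H$, and the first requirement fails for at most
\[
  \frac{\theta_na_n}{\theta_{n+1}a_{n+1}}=\frac{|K_n|}{2W_n}
\]
vertices.
By (a), at least $|K_n|/(2W_n)$ vertices are retained, and for large $n$ one of them is good.
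The set $Z$ of branches is nonempty, closed, and disjoint from $B$.

Let $O\subseteq Z$ be nonempty and relatively open.
For large $n$ there is a node $t$ of length $n-1$ such that all branches through $t$ lie in $O$.
Choose a set $V$ of $\ell$ vertices retained at $t$.
For $v\in V$, choose a good vertex $u_v$ retained at $t\append v$, and put $J_v=\{i:u_v\in I_i\}$.
If $C_{n,j}\cap O=\varnothing$, then $j$ misses this test.
So there are fewer than $w(n)$ such $j$.
\end{proof}

We also need an elementary bound: if $u_n\ge1$ and $\gamma\ge1$, then
\begin{equation}\label{eq:towerbound}
  (\forall n)\ u_{n+1}\le2^{\gamma u_n^\gamma}\quad\Longrightarrow\quad(\forall n)\ u_n\le T(n+c),
\end{equation}
where $c$ depends only on $\gamma$ and $u_0$.
Indeed, if $1\le A\le2^{A-\gamma^2}$, then $v_n=Au_n^\gamma$ satisfies $v_{n+1}\le2^{v_n}$.

\begin{proof}[Proof of Theorem~\ref{thm:dr}(2)]
Fix $k\ge1$.
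Take $K_n=G_n$, so that $d_{n+1}=2$, and put
\[
  \theta_{n_0}=1,\qquad W_n=2^{\gamma\theta_n^\gamma},\qquad\theta_{n+1}=4\theta_nW_n .
\]
By \eqref{eq:towerbound}, $\theta_n\le T(n-n_0+c)$ with $c$ depending only on $\gamma$.
Choose $n_0=c+k+2$.
Then $\theta_n\le T(n-k-2)\le M_n$, so \eqref{eq:residual} gives (a) of Lemma~\ref{lem:lower}.
Also $W_{n-1}\le\theta_n\le T(n-2)\le\log_2N_{n-1}$.
For large $n$ it follows that
\[
  b(n)\ge N_{n-1},\qquad g(n)\le n^2\lceil\ln\theta_{n+1}\rceil\le n^2T(n-k-2)\le T(n-k-1).
\]
Hence $\bL_k\eqT\Loc(N_{n-1},T(n-k-1))\leT\Nho$.
Since $\Nho$ is a $\sigma$-ideal, taking the union of the null sets given by these reductions yields $\bL\leT\Nho$.
Part (1) and Lemma~\ref{lem:product} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}(3)]
Put $\beta_n=(\ln M_n)^\gamma$.
For large $n$ we have $e^{M_n/4}\le N_n\le e^{M_n\beta_n}$ and $\beta_{n+1}\le M_n^{2\gamma}$.
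Take $n_0$ large and $\theta_{n_0}=1$.
We construct the data of Lemma~\ref{lem:lower} recursively, keeping $\theta_n\beta_n\le M_n/200$.

Given $\theta_n$, let $u_j$ be the least number of vertices of $G_n$ left uncovered by $j\lfloor\theta_n\rfloor$ independent sets.
Put $J=\lfloor M_n/(2\theta_n)\rfloor\ge M_n/(4\theta_n)$.
For $j\le J$ the uncovered set has chromatic number greater than $M_n/2$, so $u_j\ge(4/3)^{M_n/2}\ge e^{M_n/7}$.
As $u_0=N_n$, some $j<J$ satisfies
\[
  u_j/u_{j+1}\le N_n^{1/J}\le W_n:=e^{4\theta_n\beta_n}\le e^{M_n/50}.
\]
Let $K_n$ be an uncovered set of size $u_j$.
Then (a) holds.
Define $\theta_{n+1}$ by (b).
The recursion continues, because
\begin{equation}\label{eq:invariant}
  \frac{\theta_{n+1}\beta_{n+1}}{M_{n+1}}=\frac{2\theta_nW_n\beta_{n+1}}{|K_n|}
  \le M_n^{2\gamma+1}e^{M_n/50-M_n/7}\le e^{-M_n/10}.
\end{equation}

We have $(\ln W_{n+1})/d_{n+1}=8\theta_nW_n\beta_{n+1}$, so $g(n+1)\le M_n^{2\gamma+2}W_n$ for large $n$.
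With \eqref{eq:invariant} at $n-1$, this gives
\[
  \ln g(n+1)\le(2\gamma+2)\ln M_n+4M_ne^{-M_{n-1}/10},\qquad
  \ln b(n)\ge\tfrac1{32}M_ne^{-M_{n-1}/50}-1 .
\]
Since $e^{M_{n-1}/50}\le M_n^{1/10}$, we obtain $b(n)\ge\max\{g(n+1),M_n\}$ for large $n$.
By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:chain}
  \Loc(b(n+1),b(n))\leT\Nho .
\end{equation}

Also $b(n)\le e^{M_n}$.
By \eqref{eq:growth} and \eqref{eq:towerbound}, there is $c$ such that $b(n)$ and $N_n$ lie between $T(n-c)$ and $T(n+c)$ for large $n$.
Put $\mathbf T=\Loc(T(n+1),T(n))$.
Then $\mathbf T\leT\Loc(b(n+2c+1),b(n))$, so \eqref{eq:chain} and (L4) give $\add(\Nho)\le\frakb(\mathbf T)$ and $\frakd(\mathbf T)\le\cof(\Nho)$.
By (L1) and (L2),
\[
  \mathbf T\leT\bL_1\leT\Loc(T(n+c+1),T(n)),\qquad
  \mathbf T\leT\Loc(2^n,n)\leT\Loc(T(n+3),T(n)).
\]
By (L4), all these systems have the same two cardinals.
The remaining inequalities follow from part (1) and Lemma~\ref{lem:product}.
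\end{proof}

We now verify \eqref{eq:residual} for two families of graphs.
The Kneser graph $\KG(3\ell,\ell)$ has the $\ell$-element subsets of a $3\ell$-element set as vertices, adjacent when disjoint.
Its chromatic number is $\ell+2$ \cite{lovasz}, and the families of sets containing a given element witness \eqref{eq:weighted}.
The spherical graphs of Davies and Rogers, as presented in \cite[Section~4]{gotonotes}, are finite sets $G(m)\subseteq S^d$ with $d>m$, in which $x$ and $y$ are adjacent when $\|x-y\|\ge2-\eps^2$, where $\eps=1/(2\sqrt d)$.
Let $\sigma$ be the uniform probability measure on $S^d$.
Call $G(m)$ \emph{evenly spread} if $S^d$ has a finite Borel partition into cells $Q$ of diameter less than $\eps/4$, each containing at least $\sigma(Q)|G(m)|/2$ vertices.
A sufficiently large random sample, which is the choice made in \cite{gotonotes}, has this property with probability close to $1$.

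\begin{prop}\label{prop:examples}
Condition \eqref{eq:residual} holds with $\gamma=6$ for $G(m)=\KG(3\ell,\ell)$, where $\ell\ge m$ is any power of two, and for evenly spread spherical graphs.
\end{prop}

\begin{proof}
In the first case, let $s$ be the power of two with $r\le s<2r$.
Splitting the ground set into $3s$ equal blocks embeds $\KG(3s,s)$ in $G(m)$.
This subgraph has at most $2^{6r}$ vertices, and none of its images under automorphisms is covered by $r$ independent sets.
Since $G(m)$ is vertex-transitive, averaging over automorphisms gives the claim.

In the second case, let $I_1,\dots,I_r$ be nonempty independent sets and put $\phi_i(x)=(\eps/2-\dist(x,I_i))^+$.
Vertices $y,y'$ with $\|y+y'\|<\eps$ are adjacent, so $\phi_i(x)\phi_i(-x)=0$.
Thus the zero set $Z$ of the odd map $x\mapsto(\phi_i(x)-\phi_i(-x))_{i\le r}$ has distance at least $\eps/2$ from every $I_i$.
Consequently, the cells that meet the geodesic $\eps/4$-neighbourhood of $Z$ contain only uncovered vertices.

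We use Gromov's waist inequality in the form proved by Akopyan and Karasev \cite[Theorem~4.1]{ak}: for an odd continuous map $S^d\to\mathbb R^r$ and $t>0$, the $t$-neighbourhood of the zero set has at least the measure of the $t$-neighbourhood of an equatorial $S^{d-r}$.
For $t=\eps/4$, the latter contains $\{x:\|\pi x\|\le1/(10\sqrt d)\}$, where $\pi$ is the projection onto $r$ coordinates.
Markov's inequality gives $\sigma\{\|\pi x\|^2\le2r/d\}\ge1/2$.
The density of $\pi x$ on the unit ball is proportional to $(1-\|y\|^2)^{(d-1-r)/2}$, which is radially nonincreasing.
By scaling, the neighbourhood has measure at least $\frac12(200r)^{-r/2}$.
So the uncovered proportion of vertices is at least $\frac14(200r)^{-r/2}\ge2^{-6r^6}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Theorem~\ref{thm:main}(2) with $g(n)=n$ gives one inequality in each equation.
Conversely, given $b$, choose the Kneser graphs of Proposition~\ref{prop:examples} recursively so that $N_{n+1}\ge\prod_{i<T(n+1)}b(i)$.
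Then $\Loc(b,n)\leT\bL_1\leT\Nho$ by (L2) and Theorem~\ref{thm:dr}(2).
\end{proof}

\section{Small cofinality and large additivity}

The models are those of \cite{goto}, arranged to handle all alphabets at once.

\begin{proof}[Proof of Corollary~\ref{cor:models}]
By Theorem~\ref{thm:main}, it is enough to obtain $\frakd<\vfa_{D,2^n}$ for all $D\in\omega^\omega$ with $D(n)>2^n$ in one model, and $\cfa_{D,2^n}<\frakb$ for all such $D$ in another.
Start from $\mathsf{CH}$.

For (1), Goto \cite[Lemma~9 and Proposition~11]{goto} gives, for each such $D$, a proper $\omega^\omega$-bounding forcing of size continuum that adds a slalom of width $2^n$ localizing all old members of $\prod_nD(n)$.
Iterate these forcings with countable support for $\omega_2$ steps, using every ground-model $D$ cofinally often.
The iteration preserves cardinals and is $\omega^\omega$-bounding \cite{bj}.
So $\frakd=\aleph_1$, and every new $D$ lies below an old one.
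Any $\aleph_1$ reals appear at an intermediate stage.
Hence $\vfa_{D,2^n}=\aleph_2$ for every $D$.

For (2), use the Laver model, where $\frakb=\aleph_2$.
Each $D$ belongs to an intermediate model of $\mathsf{CH}$, over which the final model has the Laver property \cite{bj}.
The slaloms of that intermediate model witness $\cfa_{D,2^n}\le\aleph_1$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We separate localization cardinals by a linkedness argument in the style of Kamo and Osuga \cite{ko} and Brendle and Mej\'ia \cite{bm}.
We include the short proof in the form we need.

\begin{lem}\label{lem:separate}
Let $b$ be nondecreasing with $b(n)\ge2^n$.
Let $g_0=g\to\infty$ and $g_{k+1}=b\circ g_k$, and suppose that, for each $k$, $g_k(n)<D(n)$ for all large $n$.
Then each of $\vfa_{D,g}=\aleph_1<\vfa_{b,n}$ and $\cfa_{b,n}=\aleph_1<\cfa_{D,g}$ holds in some ccc extension.
\end{lem}

\begin{proof}
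Let $\mathbb P$ consist of the pairs $(s,F)$ such that, for some $m$, $s\in\prod_{i<m}[b(i)]^{\le i}$ and $F\subseteq\prod_ib(i)$ has at most $m$ elements.
An extension lengthens $s$ and enlarges $F$, and each new entry $s(i)$ must contain $x(i)$ for all $x$ in the old $F$.
This forcing is $\sigma$-linked and adds a slalom of width $n$ localizing all old members of $\prod_ib(i)$.

Call $L\subseteq\prod_nD(n)$ \emph{evasive} if, for every $k$, each slalom of width $g_k$ localizes only countably many of its members.
We claim that finite support iterations of $\mathbb P$ keep an evasive set evasive.

For one step, let $\dot\varphi$ name a slalom of width $g_k$.
Given $n$, consider the conditions $(s,F)$ with $|s|=m:=(g_k(n)+1)^2$ and $|F|\le g_k(n)+1$.
Let $\psi(n)$ be the set of values that some such condition forces into $\dot\varphi(n)$.
Any $g_k(n)+1$ of these conditions with the same $s$ have a common extension.
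Hence $|\psi(n)|\le g_k(n)2^{mb(m)}\le g_{k+4}(n)$ for large $n$.
Every condition has an extension of this form for all large $n$.
So if some condition forces $x\in^*\dot\varphi$, where $x\in L$, then $x\in^*\psi$.

Limit stages of uncountable cofinality add no reals.
Suppose that evasiveness first fails at a stage $\alpha$ of countable cofinality, as witnessed by $\dot\varphi$ of width $g_k$.
There are $\beta<\alpha$ and $n_1$ such that, for uncountably many $x\in L$, some condition in the generic filter up to $\beta$ forces $(\forall n\ge n_1)\,x(n)\in\dot\varphi(n)$.
The set of these $x$ exists at stage $\beta$, and its members take at most $g_k(n)$ values at each $n\ge n_1$.
This contradiction proves the claim.

Now add $\aleph_2$ Cohen reals in $\prod_nD(n)$.
They form an evasive set, since a slalom of width $g_k$ localizes a meagre set.
A further iteration of $\mathbb P$ of length $\omega_2$ gives the first statement, and one of length $\omega_1$ gives the second.
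\end{proof}

\begin{prop}\label{prop:strict}
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:dr}(3), each of the inequalities $\vfa_{D,2^n}\le\add(\Nho)$ and $\cof(\Nho)\le\cfa_{D,2^n}$ of \cite[Theorem~1]{goto} is consistently strict.
\item For some choice of the graphs, $\frakb(\bL)<\add(\Nho)$ is consistent.
Thus \eqref{eq:residual} cannot be omitted from Theorem~\ref{thm:dr}(2).
\end{enumerate}
\end{prop}

\begin{proof}
For (1), note that $|D_n|\ge T(n)$.
Apply Lemma~\ref{lem:separate} with $b(n)=g(n)=2^n$, and then Theorem~\ref{thm:dr}(3).

For (2), obtain $G_n$ from $K_n=\KG(3M_n,M_n)$ by adding isolated vertices until $N_n=T((n+2)^2)$.
Then $|K_n|\le\sqrt{N_n}$.
Consider a family of rank $n\ge2$ and cost at most $N_{n-2}$.
Its members $S(s,H)$ with $s(n-2)\notin K_{n-2}$ can be covered at cost $2^{2-n}$.
For the others, apply \eqref{eq:greedy} with $r=\lfloor\sqrt{N_{n-2}}\rfloor$, as in Lemma~\ref{lem:tower}, at the sequences $t$ of length $n-1$ with $t(n-2)\in K_{n-2}$.
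There are at most $P_{n-1}/r$ such $t$.
So the whole family has a cover of cost at most $2^{2-n}+2^{1-n}+(3/4)^rN_{n-2}$, which is summable in $n$.
With the alphabets $E_n$ from the proof of Theorem~\ref{thm:dr}(1), this gives
\[
  \Nho\leT\Loc(N_{n+2},N_{n-2})\leT\Loc(b,n),
\]
where $b(0)=1$ and $b(i)=T((j+4)^2)$ for $T(j^2)\le i<T((j+1)^2)$.
For $k\ge1$, the $k$th iterate of $b$ sends $T(n)$ to $T((\lfloor\sqrt n\rfloor+4k)^2)$, which is eventually less than $N_{n+1}$.
Apply Lemma~\ref{lem:separate} with $g=T$ and $D(n)=N_{n+1}$, and then Lemma~\ref{lem:product}.
\end{proof}

The last example uses the Lusternik--Schnirelmann theorem in the same way as Davies and Rogers.

\begin{prop}
There are a compact metric space $X$ and a right-continuous gauge $f$ with $\Haus^f(X)>0$ and no $f$-Frostman measure, such that $\add(\Nf)\le\frakb$ and $\frakd\le\cof(\Nf)$.
In particular, the conclusion of Theorem~\ref{thm:main}(2) fails for this pair in the Laver model.
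\end{prop}

\begin{proof}
Let $X=\prod_nS^{m_n}$ with the metric $\max_n2^{-n-1}\|x_n-y_n\|$.
Choose $1\le m_0<m_1<\cdots$ recursively so that $\prod_{i<n}S^{m_i}$ is covered by at most $2^{-n}m_n$ closed sets of diameter at most $2^{-n-1}$.
Put $f(0)=0$, $f=1/m_n$ on $[2^{-n-1},2^{-n})$, and $f=1$ on $[1,\infty)$.
For a unit vector $u$ and $\delta>0$, the set $\{x:\langle x_n,u\rangle\ge\delta\}$ has a cover by closed sets $E_i$ of diameter less than $2^{-n}$ with $\sum_if(\diam E_i)\le2^{-n}$.
For every $n$, a finite Borel measure gives at least a third of its mass to some set of this form.
So there is no Frostman measure.

Fix unit vectors $u_n\in S^{m_n}$, and consider any sets $E_i$ with $\sum_if(\diam E_i)<1$.
After enlarging them slightly, we may assume that their diameters are positive.
At most $m_n$ of them have diameter in $[2^{-n-1},2^{-n})$.
The closures of the $n$th projections of these sets contain no antipodal pairs, so by the Lusternik--Schnirelmann theorem they do not cover $S^{m_n}$.
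Choose $y_n$ outside these closures with $\langle y_n,u_n\rangle\ne0$.
Then $y\notin\bigcup_iE_i$.
Hence $\Haus^f(X)>0$, and every null set $B$ omits such a point $y$.

For $z\in\omega^\omega$, the set $A_z=\limsup_n\{x:|\langle x_n,u_n\rangle|\ge1/(z(n)+1)\}$ is null.
If $A_z\subseteq B$, then $z(n)<1/|\langle y_n,u_n\rangle|$ for all large $n$.
Thus $(\omega^\omega,\omega^\omega,\le^*)\leT\Nf$.
\end{proof}

\begin{rmk}
The Tukey type of $\Nho$ for completely arbitrary graphs is not determined here.
It also remains open whether $\cof(\Nho)=\cfa_{2^n,n}$ in Theorem~\ref{thm:dr}(3) holds without any assumption on cardinal arithmetic.
\end{rmk}

\end{document}
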